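\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem*{nota}{Notation}

\title[Moduli of surfaces with $K^2=6$ and $p_g=4$]
{The local and global structure of the moduli space of surfaces with $K^2=6$ and $p_g=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

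\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Surfaces of general type with $p_g=4$ have been studied through their canonical
maps to $\PP^3$ since Enriques \cite{enr}. For $K^2=5$ their deformations were
determined by Horikawa \cite{Q}, who found two $40$-dimensional families crossing
along a divisor. The purpose of this paper is to give an equally complete picture
for $K^2=6$.

Horikawa \cite{horIII} sorted the minimal surfaces with $K^2=6$, $p_g=4$ into
eleven strata
$$I_a,\ I_b,\ II,\ III_a,\ III_b,\ IV_{a_1},\ IV_{a_2},\ IV_{b_1},\ IV_{b_2},\ V_1,\ V_2$$
(see Definition \ref{strata}).

\begin{nota}
We write $A\ra B$ if some surface of type $B$ is a limit of surfaces of type $A$.
A missing index stands for a union: for example $IV_b=IV_{b_1}\cup IV_{b_2}$ and
$III=III_a\cup III_b$.
\end{nota}

Horikawa established a number of such arrows, and proved that the moduli space has
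four irreducible components and at most three connected components. Bauer,
Catanese and Pignatelli \cite{BCP} added the arrow $II\ra III_b$ by deforming a
semicanonical ring in Pfaffian format, and so lowered the last bound to two. They
asked whether the moduli space is disconnected, and posed the wider problem of
finding all the incidences between the strata (see also \cite{survey}).

We solve the wider problem, by computing the Kuranishi space $\Def(X)$ of
\emph{every} canonical model $X$ with these invariants. The answer involves two
loci that cut across Horikawa's list.

A surface of type $II$ is a triple cover of a quadric cone. Let $II^*\subset II$
be the locus where only one point lies over the vertex.

A surface of type $III_b$ is birational to a double plane, branched on a curve of
degree $10$ with four consecutive infinitely near triple points. Let
$III_b^*\subset III_b$ be the closure of the locus where exactly three of these
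points are collinear. Definition \ref{star} lists all its members.

\begin{teo}\label{main}
The moduli stack $\M$ of canonical models with $K^2=6$, $p_g=4$ is reduced. Its
irreducible components are
$$\M_{IV}=IV,\qquad \M_I=I\cup IV_b\cup II^*,$$
$$\M_{II}=II\cup III_b^*,\qquad \M_{III}=III\cup V.$$
They are smooth, of dimensions $38,38,38,39$, and they form a chain:
$$\M_{IV}\cap\M_I=IV_b,\qquad \M_I\cap\M_{II}=II^*,\qquad
\M_{II}\cap\M_{III}=III_b^*,$$
the other three intersections being empty. The loci $IV_b$, $II^*$, $III_b^*$ are
closed, pairwise disjoint, smooth and irreducible of dimension $37$. In suitable
coordinates,
\begin{enumerate}
\item $\Def(X)=\{ta=0\}\subset(\CC^{39},0)$ if $X\in IV_b\cup II^*$;
\item $\Def(X)=\{ta_1=ta_2=0\}\subset(\CC^{40},0)$ if $X\in III_b^*$;
\item $\Def(X)$ is smooth for every other $X$.
\end{enumerate}
\end{teo}

\begin{teo}\label{incidence}
The strata $I_b$, $IV_{b_2}$, $V_2$ are closed. The boundaries of the others are
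as follows.
$$
\begin{array}{c|l}
A&\overline A\setminus A\\ \hline
I_a& I_b\cup II^*\cup IV_{b_1}\cup IV_{b_2}\\
II& III_b^*\\
III_a& III_b\cup V_1\cup V_2\\
III_b& V_2
\end{array}
\qquad
\begin{array}{c|l}
A&\overline A\setminus A\\ \hline
IV_{a_1}& IV_{a_2}\cup IV_{b_1}\cup IV_{b_2}\\
IV_{a_2}& IV_{b_2}\\
IV_{b_1}& IV_{b_2}\\
V_1& V_2
\end{array}
$$
\end{teo}

In particular $I_a\ra II$, so that the stratum $II$ is not open. The arrows
$I_a\ra II\ra III_b\ra V_2$ cannot be composed: neither $I_a\ra III_b$ nor
$II\ra V_2$ holds. The answer to the question of connectedness turns out to depend
on whether singular canonical models are admitted.

\begin{cor}\label{conn}
The minimal surfaces with $K^2=6$, $p_g=4$ form a single deformation class. The
open set of their moduli space on which $K$ is ample has exactly two connected
components.
\end{cor}

Explicit families can prove that an incidence occurs, but cannot exclude one. We
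work instead with the dual $H^0(\Omega^1_X\otimes\omega_X)$ of the obstruction
space, where $\Omega^1_X$ is the sheaf of K\"ahler differentials. This space is
insensitive to accidental rational double points, and we can compute it for all
$X$. Its dimension is at most $2$, and it jumps exactly along $IV_b$, $II^*$ and
$III_b^*$. At each point of these loci $\Def(X)$ contains a smooth hypersurface of
its tangent space, so its equations factor. The remaining factors define the
jumping locus as a scheme, and we show that this scheme is smooth.

A factorization of this kind first appears in Horikawa's work on quintics
\cite{Q}. The relation between obstructions and nodes that cannot be smoothed is
due to Burns and Wahl \cite{BW}, and was applied to weighted hypersurfaces,
including those of type $II$, by Catanese \cite{nonred}. In Section
\ref{involution} we use adjunction on the quotient by an involution, as in
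\cite{CCM} and \cite{BP}. The double planes that arise there belong to the
classical list of Du Val (see \cite{CFM}, \cite{survey}).

\section{The strata and their obstruction spaces}

We work over $\CC$. Let $S$ be a minimal surface of general type with $K_S^2=6$,
$p_g=4$, let $X$ be its canonical model and $\phi$ the canonical map. A
\emph{node} is a singularity of type $A_1$.

By \cite{horIII} (see the account in \cite[\S1]{BCP}), $q(S)=0$ and there are two
possibilities. Either $|K_X|$ is base point free, or $\phi$ has degree $2$ onto a
quadric and the base locus consists of two smooth points or of one singular point
of $X$.

\begin{df}\label{strata}
If $|K_X|$ is base point free, $X$ is of type $I_a$, $I_b$, $II$ according as
$\deg\phi=1,2,3$. Otherwise the type is given by the following table, in which
$\Delta_\infty$ is the negative section of the resolution $\FF_2$ of the quadric
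cone.
\begin{center}
\begin{tabular}{l|c|c}
number of base points & $2$ & $1$\\ \hline
no genus $2$ pencil & $III_a$ & $III_b$\\
genus $2$ pencil, smooth quadric & $IV_{a_1}$ & $IV_{a_2}$\\
genus $2$ pencil, cone, $\Delta_\infty$ not in the branch locus & $IV_{b_1}$ & $IV_{b_2}$\\
genus $2$ pencil, cone, $\Delta_\infty$ in the branch locus & $V_1$ & $V_2$
\end{tabular}
\end{center}
\end{df}

We use three further results about these surfaces.
\begin{itemize}
\item[(F1)] All eleven types occur, and $I_a\ra IV_{b_1}$ \cite{horIII}.
\item[(F2)] The canonical models of type $II$ are the hypersurfaces of degree $9$
in $\PP(1,1,2,3)$ with rational double points; here $\omega_X=\hol_X(2)$
\cite{nonred}, \cite{BCP}.
\item[(F3)] $II\ra III_b$ \cite{BCP}.
\end{itemize}

Put
$$\F_X=\Omega^1_X\otimes\omega_X,\qquad r(X)=h^0(\F_X).$$
For a family of surfaces $\F$ denotes the corresponding relative sheaf. The sheaf
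$\F_X$ is torsion free, because $X$ is a normal local complete intersection.

We recall some standard deformation theory (see \cite{BW}, \cite{guide}). The
space $T^i=\Ext^i(\Omega^1_X,\hol_X)$ is dual to $H^{2-i}(\F_X)$, and $T^0=0$. On
$X$, and on any surface between $S$ and $X$ with rational double points,
$\chi(\F)=2K^2-10\chi(\hol)=-38$. Hence
$$\dim T^1=38+r(X),\qquad\dim T^2=r(X).$$
The Kuranishi space is the zero locus of an $\Aut(X)$-equivariant germ
$T^1\ra T^2$ without linear part. We always take a small representative. Then the
family $\{X_p\}$ over it is universal at each point $p$, and $\M$ is locally the
quotient of $\Def(X)$ by the finite group $\Aut(X)$.

\begin{lem}\label{kahler}
Let $\mu_n$ act on $\CC^2$ with weights $(1,-1)$ on the coordinates $u,v$. A germ
of invariant $1$-form $\beta$ is a K\"ahler differential of $\CC^2/\mu_n$ if and
only if none of the monomials $(uv)^j$, $0\le j\le n-2$, occurs in
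$d\beta/(du\wedge dv)$.
\end{lem}

\begin{proof}
We may assume that $\beta=u^av^b(\lambda\,du/u+\mu\,dv/v)$, with $a\equiv b$
modulo $n$. The K\"ahler differentials of this bidegree are spanned by the forms
$u^av^b\,d\log m$, where $m\in\{u^n,uv,v^n\}$ divides $u^av^b$. These span all
holomorphic forms of that bidegree unless $1\le a=b\le n-1$, in which case they
span the closed ones.
\end{proof}

A node $P\in X$ has a one-dimensional versal deformation space, with tangent space
$T^1_P$. A coordinate on it pulls back to a function on $\Def(X)$, which we call
the \emph{smoothing parameter} of $P$.

\begin{lem}\label{nodes}
Let $P_1,\dots,P_k$ be nodes of $X$, and let $\F'\supset\F_X$ be obtained by
taking the reflexive hull at these points only. Then the cokernel of
$T^1\ra\bigoplus T^1_{P_i}$ is naturally dual to $H^0(\F')/H^0(\F_X)$.
\end{lem}

\begin{proof}
At $P_i$ the sheaf $\F'$ is a maximal Cohen--Macaulay module over a Gorenstein
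ring, so its higher local $\Ext$'s into $\omega_X$ vanish. Hence
$\Ext^2(\F'/\F_X,\omega_X)=\bigoplus T^1_{P_i}$. Now apply Serre duality to the
exact sequence
$$T^1\ra\textstyle\bigoplus T^1_{P_i}\ra\Ext^2(\F',\omega_X)\ra
\Ext^2(\F_X,\omega_X).\qedhere$$
\end{proof}

The next lemma will give all the singular Kuranishi spaces.

\begin{lem}\label{criterion}
Assume that $r=r(X)\ge1$ and that $\Def(X)$ contains a smooth germ $\D_0$ of
dimension $37+r$. Then there is a subspace $\Sigma\subset\D_0$, defined by $r$
equations, with the following properties.
\begin{itemize}
\item[(a)] A point $p\in\D_0$ lies in $\Sigma$ if and only if $r(X_p)=r$.
\item[(b)] A tangent vector to $\D_0$ at $p\in\Sigma$ is tangent to $\Sigma$ if
and only if every section of $\F_{X_p}$ extends to the corresponding first order
deformation.
\item[(c)] If $T_0\Sigma$ has codimension $r$ in $T_0\D_0$, then there are
coordinates $t,a_1,\dots,a_r,\dots$ on $(T^1,0)$ in which
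$$\Def(X)=\{ta_1=\dots=ta_r=0\},\qquad\D_0=\{t=0\}.$$
The second branch $\D_1=\{a_1=\dots=a_r=0\}$ has dimension $38$, and
$\D_0\cap\D_1=\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
The germ $\D_0$ is a smooth hypersurface $\{t=0\}$ of $T^1$. So the $r$ equations
of $\Def(X)$ have the form $ta_i$, with $a_i(0)=0$. Define $\Sigma$ by
$t=a_1=\dots=a_r=0$. Then (c) is clear, and
\begin{equation}\label{cot}
\Omega^1_{\Def(X)}|_{\D_0}\cong\Omega^1_{\D_0}\oplus\hol_\Sigma\,dt .
\end{equation}
The fibre of this sheaf at $p$ has dimension $38+r(X_p)$, which gives (a).

Let $R=\CC[\varepsilon]/(\varepsilon^2)$, let
$v:\operatorname{Spec}R\ra\D_0$ be a tangent vector at $p\in\Sigma$, and let $X_R$
be the induced family. By universality,
$$\Hom_R(v^*\Omega^1_{\Def(X)},R)=\Ext^1(\Omega^1_{X_R/R},\hol_{X_R}).$$
By duality over the self-injective ring $R$, the length of $v^*\Omega^1_{\Def(X)}$
is therefore $h^1(\F_{X_R})$. The sheaf $\F_{X_R}$ is flat over $R$, since $X_p$
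is a reduced local complete intersection, and its $H^2$ vanishes. So this length
is $76+h^0(\F_{X_R})$. By (\ref{cot}), $v$ factors through $\Sigma$ exactly when
the length is $76+2r$. This means $h^0(\F_{X_R})=2r$, that is, all sections
extend.
\end{proof}

\section{Surfaces of type $I$ and $II$}

Surfaces of type $I$ are well understood \cite{horIII}. We include the short
argument, since we need it for all canonical models.

\begin{prop}\label{typeI}
A surface of type $I$ is a complete intersection of degrees $(3,4)$ in
$\PP(1,1,1,1,2)$, and has $r(X)=0$. These surfaces form a smooth irreducible open
substack of $\M$ of dimension $38$, in which $I_a$ is dense.
\end{prop}

\begin{proof}
Type $I$ is defined by two open conditions: $|K_X|$ is base point free, and
$\phi(X)$ lies on no quadric. The canonical ring is Gorenstein because $q=0$. Its
quotient $A$ by three general elements of degree $1$ is Artinian, with Hilbert
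function $(1,1,2,1,1)$. Let $u$ span $A_1$. Since there is no quadratic relation,
$u^2\ne0$. By Gorenstein duality $u^2A_2=A_4$, and hence $uA_2=A_3$. So $A$ is
generated by $u$ and one element $w$ of degree $2$. The canonical ring is thus
Gorenstein of codimension $2$, hence a complete intersection, and the Hilbert
function gives the degrees. Such complete intersections form an irreducible
family, and $\phi$ is birational as soon as the cubic involves $w$.

The surface misses the singular point of $\PP=\PP(1,1,1,1,2)$. The Euler sequence
gives $H^0(\Omega^1_{\PP}(1)|_X)=0$, and
$$0\ra\hol_X(-2)\oplus\hol_X(-3)\ra\Omega^1_{\PP}(1)|_X\ra\F_X\ra0$$
gives $r(X)=0$.
\end{proof}

Now let $X=\{F=0\}\subset\PP(1,1,2,3)$ be of type $II$, with coordinates
$x_0,x_1,y,z$. Since $\hol_X(2)$ is invertible, $X$ misses $(0:0:0:1)$, and we may
write
$$F(0,0,y,z)=z^3+g\,y^3z,\qquad g\in\CC.$$
The canonical map is the projection to $\PP(1,1,2)$. Therefore $X\in II^*$ if and
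only if $g=0$. The locus $II^*$ is irreducible, and it is not empty, since it
contains the quasi-smooth surface
\begin{equation}\label{example}
z^3+x_0y^4+x_0^9+x_1^9=0.
\end{equation}

The surface $X$ always contains $P=(0:0:1:0)$. Near $P$ it is the quotient by
$\pm1$ of $\tilde X=\{F(x_0,x_1,1,z)=0\}$. As a cover of a rational double point
which is \'etale outside the origin, $\tilde X$ has multiplicity at most $2$
there. Its equation is odd, so it is smooth at the origin, and $P$ is a node.

\begin{prop}\label{typeII}
The stratum $II$ is irreducible of dimension $38$. If $X\in II\setminus II^*$,
then $\Def(X)$ is smooth and consists of surfaces of type $II$. If $X\in II^*$,
then $\Def(X)=\{ta=0\}\subset\CC^{39}$. The branch $t=0$ consists of surfaces of
type $II$, its complement consists of surfaces of type $I$, and $II^*$ is given by
$t=a=0$.
\end{prop}

\begin{proof}
The sheaf $\hol_X(1)$ is intrinsic, being the pull-back of the ruling of the cone.
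So isomorphisms come from graded changes of variables. There are $53$ monomials of
degree $9$ and the group has dimension $15$, with finite stabilizers. Hence
$\dim II=38$. By semicontinuity, the canonical image of a surface in
$\overline{II}$ lies on a quadric, so such a surface is of type $II$ whenever its
canonical system is base point free.

Let $\F'$ be the reflexive hull of $\F_X$ at $P$, and let
$\mathcal B=\CC[x_0,x_1,y,z]/(F)$. The module $\Omega^1_{\mathcal B}$ has
projective dimension $1$, hence depth $2$ at the vertex. Therefore $H^0(\F')$ is
the space of elements of degree $2$ of $\Omega^1_{\mathcal B}$ killed by
contraction with the Euler field. It is spanned by
$$\theta=x_0\,dx_1-x_1\,dx_0 .$$
On $\tilde X$ the form $d\theta=2\,dx_0\wedge dx_1$ is $\partial F/\partial z$
times a generator of $\Omega^2_{\tilde X}$, and the value of
$\partial F/\partial z$ at the origin is $g$. By Lemma \ref{kahler},
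\begin{equation}\label{g}
\theta\in H^0(\F_X)\iff g=0 .
\end{equation}
This computation remains valid if $F$ has coefficients in
$\CC[\varepsilon]/(\varepsilon^2)$.

If $g\neq0$, then $r(X)=0$. So $\Def(X)$ is smooth of dimension $38$, and it lies
in $\overline{II}$, hence in $II$.

Let $g=0$. Then $r(X)=1$, and by Lemma \ref{nodes} the smoothing parameter of $P$
extends to a coordinate $t$ on $T^1=\CC^{39}$. Varying $F$ gives a
$38$-dimensional subset of $\Def(X)\cap\{t=0\}$. Hence $\D_0=\{t=0\}$ is contained
in $\Def(X)$ and consists of surfaces of type $II$. By (\ref{g}), $\theta$ does
not extend to the deformation $F+\varepsilon y^3z$. So Lemma \ref{criterion}(c)
applies, with $\Sigma=II^*$.

It remains to see that all nearby surfaces of type $II$ lie in $\D_0$. If they
converge to $X$, then their quadric cones and the vertices converge to those of
$X$. Their distinguished nodes lie over the vertices, and so converge to $P$, the
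only point of $X$ over the vertex. Thus $P$ is not smoothed, and $t=0$. The
surfaces with $t\ne0$ have no canonical base points and are not of type $II$, so
they are of type $I$.
\end{proof}

\begin{oss}
The non-reducedness along $II$ discussed in \cite{horIII} and \cite{nonred}
concerns the Kuranishi space of the minimal model. If $P$ is the only singular
point of $X$, then $\Def(S)$ arises from $\Def(X)$ by extracting a square root $s$
of the smoothing parameter \cite{BW}. Thus $\Def(S)$ is $\{s^2=0\}\subset\CC^{39}$
if $g\ne0$, and $\{s^2a=0\}\subset\CC^{39}$ if $g=0$, as in (\ref{example}).
\end{oss}

\section{Surfaces with canonical base points}\label{involution}

Let $\HH\subset\M$ be the closed locus of surfaces of type $III$, $IV$, $V$. For
$X\in\HH$ let $\iota$ be the involution defined by $\phi$. It acts as $-1$ on
$H^0(\omega_X)$, because the quotient is rational. Superscripts $\pm$ denote the
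eigenspaces of its natural action. The aim of this section is to prove that $\HH$
is smooth.

We shall use the following theorem of Harbourne \cite[Theorem III.1(a)]{Har}: on a
smooth rational surface with $-K$ effective, a nef class $A$ with $-KA\ge2$ is
base point free.

\begin{prop}\label{quotient}
Let $X\in\HH$. Then $\iota$ acts trivially on $H^0(2K_X)$. There are a surface $Y$
with rational double points and an equivariant birational morphism $Y\ra X$ such
that $W=Y/\iota$ is smooth, with branch divisor $B+N$. Here $N=N_1+N_2$ is a sum
of two disjoint $(-2)$-curves, which lie over base points and are disjoint from
$B$. The class $D=2K_W+B$ has the same pull-back to $Y$ as $2K_X$. Put $H=K_W+D$.
\begin{itemize}
\item[(A)] If $X$ is of type $III$, then $K_W^2=5$ and $|H|$ defines a birational
morphism $W\ra\PP^2$.
\item[(B)] If $X$ is of type $IV$ or $V$, then $K_W^2=4$ and $H\equiv2\Gamma$,
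where $|\Gamma|$ is a ruling which induces the genus $2$ pencil.
\end{itemize}
\end{prop}

\begin{proof}
Let $\hat S$ be the blow-up of $S$ at the $k$ isolated fixed points of $\iota$.
These are base points, since anti-invariant $2$-forms vanish there. Begin with the
smooth rational surface $W=\hat S/\iota$. The branch divisor is $B+N\equiv2L$,
where $N$ consists of $k$ disjoint $(-2)$-curves. The class $D=2K_W+B$ pulls back
to $2K_S$. So it is nef, with $D^2=12$ and $DN_i=0$, and $2(K_W+L)\equiv D+N$.

From $5=\chi(\hol_S)=2+\frac12L(K_W+L)$ we get $K_WD=-6-k$. Kawamata--Viehweg
vanishing and Riemann--Roch then give
$$h^0(2K_S)^-=h^0(2K_W+L)=1-k/2 .$$
So $k=0$ or $k=2$.

Let $C$ be a $(-1)$-curve with $DC=0$. Then $BC=2$, so $NC$ is even. Since
$D^\perp$ is negative definite, $NC=0$. Contract such curves until none is left,
keeping the same notation, and let $Y$ be the double cover of the new $W$. The
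classes $D$ and $K_W+L$ descend. Hence $\hat S\ra Y$ is crepant, and $\hat S\ra X$
factors through it.

Now any effective class $K_W+A$, where $A$ is an integral class and a positive
multiple of $D$, is nef. Indeed a curve meeting it negatively would be a
$(-1)$-curve orthogonal to $D$. If $k=0$, apply this to $A=K_W+L=D/2$. Since
$(K_W+A)A=0$, the index theorem gives $A\equiv-K_W$. Then $|A|$ and $|K_S|$ are
base point free by Harbourne's theorem, a contradiction. Thus $k=2$.

It follows that $h^0(H)=3$, that $H$ is nef and that $HD=4$. By the index theorem
$H^2\in\{0,1\}$. Moreover $K_W^2=4+H^2$ and $-K_WH=4-H^2$, so $|H|$ is base point
free. If $H^2=1$ it defines a birational morphism to $\PP^2$. If $H^2=0$, then
$H\equiv2\Gamma$ for a ruling $|\Gamma|$ with $N\Gamma=0$ and $B\Gamma=6$, and we
obtain a genus $2$ pencil. Conversely, $\phi$ factors through the hyperelliptic
involution of any genus $2$ fibration on $S$. Such a fibration therefore gives a
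ruling of $\hat S/\iota$ on which $K+D$ has degree $0$, and this forces $H^2=0$.
\end{proof}

\subsection*{Case (A)}
Let $e_1,\dots,e_4$ be the total exceptional divisors of $W\ra\PP^2$, and let $e$
be their sum. Then
$$D\equiv4H-e,\qquad B\equiv10H-3e .$$
Since $HN_i=0$ and $N\equiv e$ modulo $2$, we may assume that $N_1=e_1-e_2$ and
$N_2=e_3-e_4$. Since $D$ is nef, each exceptional curve is blown up at most once.
So the four points define a curvilinear scheme $Z\subset\PP^2$, which has either
two components of length $2$ or one of length $4$. Contracting the exceptional
$(-2)$-curves, which form a configuration $2A_1$ or $A_3$ disjoint from $B$, we
obtain the blow-up $\overline W$ of $\PP^2$ along $Z$.

If $Z$ is not contained in a line, it imposes independent conditions on conics.
Then $\mathcal I_Z(3)$ is globally generated, $-K_W$ is nef, and $D=H-K_W$ is
ample on $\overline W$. As $B-K_W\equiv H-4K_W$ is nef and big,
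\begin{equation}\label{van1}
H^1(W,B)=0.
\end{equation}
If $Z$ is contained in a line, with strict transform $l\equiv H-e$, then
$D\equiv3H+l$ and $l$ is the only curve of $\overline W$ orthogonal to $D$. Since
$Bl=-2$ we have $l\subset B$, and since $B-l-K_W\equiv3D$,
\begin{equation}\label{van2}
H^1(W,B-l)=0.
\end{equation}

\subsection*{Case (B)}
Here $D\equiv-K_W+2\Gamma$ and $B\equiv-3K_W+2\Gamma$. Let
$\varphi:X'\ra\PP^1$ be the relative canonical model of the genus $2$ fibration,
and let $E=\varphi_*\omega_{X'}$. We have $h^0(E)=4$ and $h^1(E)=0$, and $\phi(X)$
is a surface. So $E=\hol(1)^2$ if the quadric is smooth, and
$E=\hol\oplus\hol(2)$ if it is a cone.

We use the structure theorem of Catanese and Pignatelli \cite[\S4]{CP}, which for
our invariants says the following. The fibration is equivalent to the datum of
$V_1=E(2)$, an effective divisor $\tau$ of degree $2$ on $\PP^1$, an extension
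$$\xi:\quad 0\ra\operatorname{Sym}^2V_1\ra V_2\ra\hol_\tau\ra0$$
with $V_2$ locally free, and a section $w$ of $\mathcal A_6(-16)$, up to scalars.
The bundle $\mathcal A_6=(\varphi_*\omega_{X'/\PP^1}^{\otimes6})^+$ is constructed
from $(V_1,\tau,\xi)$. The only constraint is the open condition that $X'$ have
rational double points, and the construction works in families. (In this paragraph
only, $V_1$ and $V_2$ denote bundles.) Locally over $\PP^1$, with coordinate $t$,
the surface $X'$ is given in the smooth locus of $\PP(1,1,2,3)$ by
\begin{equation}\label{26}
\tau(t)\,y=Q_2(t;x_0,x_1),\qquad z^2=Q_6(t;x_0,x_1,y),
\end{equation}
and $\iota$ changes the sign of $z$.

Since $B\equiv3D-4\Gamma$, the bundle $\mathcal A_6(-16)$ is the direct image of
$\hol_W(B)$. Since $E$ is globally generated, the base points of $|K_{X'}|$ are
the points $x_0=x_1=0$, one over each point of the support of $\tau$. Near such a
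point
\begin{equation}\label{basept}
X'=\{\tau(t)=Q_2(t;x_0,x_1)\},\qquad\iota(t,x_0,x_1)=(t,-x_0,-x_1).
\end{equation}
In particular the base points are isolated fixed points.

\begin{lem}\label{ruled}
If $X$ is of type $IV$, then $-K_W$ is nef, $X=X'$ and $H^1(W,B)=0$.

If $X$ is of type $V$, the strict transform $\Delta\subset W$ of $\Delta_\infty$
is a $(-4)$-curve, disjoint from $B-\Delta$ and from all vertical $(-2)$-curves.
The map $X'\ra X$ contracts just the curve over $\Delta$, to a node $P_\Delta$,
and $H^1(W,B-\Delta)=0$.
\end{lem}

\begin{proof}
The divisor $N$ is fixed in the system $|K_W+L|$, which has four sections and
degree $1$ on $\Gamma$. Hence there is an effective
$G\equiv K_W+L-N-\Gamma$. It satisfies $G\Gamma=1$ and $-K_W\equiv2G+N$.

Suppose that $K_WC>0$ for an irreducible curve $C$. On vertical curves $-K_W$
agrees with the nef class $D$. So $C$ is the unique horizontal component of $G$,
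and $C\Gamma=1$. Then $BC=2-3K_WC<0$, so $C\subset B$ and $NC=0$. Hence $K_WC$ is
even, and $DC\ge0$ gives
$$K_WC=2,\qquad C^2=-4,\qquad DC=0,\qquad(B-C)C=0 .$$
All sections of $\omega_S\otimes\varphi^*\hol(-1)$ vanish on the curve over $C$,
where this bundle has degree $-1$. So $E=\hol\oplus\hol(2)$, $C=\Delta$, and $X$
is of type $V$.

Conversely, in type $V$ the curve of $X'$ over $\Delta$ is pointwise fixed, so it
avoids the base points. It is contracted by $\phi$, whence $D\Delta=0$ and
$K_W\Delta=2$.

A horizontal curve $C$ with $DC=0$ has $K_WC>0$, which proves the assertions on
$X'\ra X$. In type $IV$ the class $B-K_W$ is nef and big, so $H^1(B)=0$. In type
$V$, a vertical $(-2)$-curve $C$ has $BC=0$. If it met $\Delta$ it would be a
component of $B-\Delta$, which is impossible. It follows that
$A=-K_W-\frac12\Delta$ is nonnegative on $\Delta$ and on all vertical curves. It
is represented by the effective divisor $2G+N-\frac12\Delta$, so it is nef.
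Kawamata--Viehweg vanishing now applies to
$B-\Delta\equiv K_W+\frac12\Delta+(3A+D)$.
\end{proof}

\begin{prop}\label{smoothH}
For $X\in\HH$ we have $H^0(\F_Y)^+=0$, and hence $H^0(\F_X)^+=0$. The fixed locus
$\Def(X)^\iota$ is smooth with tangent space $(T^1)^+$, and its points are exactly
the surfaces with canonical base points. In particular $\HH$ is smooth.
\end{prop}

\begin{proof}
Put $C=l$ if $Z$ is collinear, $C=\Delta$ in type $V$, and $C=0$ otherwise. Let
$B_1=B-C$. By (\ref{van1}), (\ref{van2}) and Lemma \ref{ruled}, the space
$H^1(K_W-B_1)=H^1(B_1)^\vee$ vanishes. Hence $H^0(B_1,K_W|_{B_1})=0$.

Locally $Y$ is given by $z^2=f(u,v)$, and $\omega_Y$ is generated by the
anti-invariant form $du\wedge dv/z$. An invariant section $\theta$ of $\F_Y$
therefore has the shape
$$(z\alpha+2c\,dz)\otimes\frac{du\wedge dv}{z}
=\Big(\alpha+c\,\frac{df}{f}\Big)\otimes du\wedge dv,$$
with $\alpha$ and $c$ regular on $W$. Its residue $c\,du\wedge dv$ is a regular
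section of $K_W$ on the reduced curve $B_1$, so it vanishes there. Thus $\theta$
is a section of $\Omega^1_W(K_W+C+N)$. In case (A) it gives a section of
$\Omega^1_{\PP^2}(-2)$, and so $\theta=0$. In case (B) the restriction of this
bundle to a general $\Gamma$ is an extension of line bundles of negative degree,
and again $\theta=0$. Pull-back embeds $H^0(\F_X)$ in $H^0(\F_Y)$.

We conclude that $(T^2)^+=0$, so the Kuranishi map vanishes on $(T^1)^+$. If $p$
is fixed by $\iota$, then $\iota$ acts as $-1$ on $H^0(K_{X_p})$ and trivially on
$H^0(2K_{X_p})$. The first property excludes types $I_a$ and $II$. The second
excludes $I_b$, by Proposition \ref{typeI}. Conversely, if $X_p\in\HH$, its
involution is induced by an element of $\Aut(X)$ fixing $p$. This element acts as
$-1$ on $H^0(K_X)$, so it is $\iota$.
\end{proof}

\section{Surfaces of type $III$}

Let $Z$ be as in case (A). Choose affine coordinates $x,y$ in which $Z$ projects
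isomorphically to the $x$-axis. Then $\mathcal I_Z=(\tau^2,\,y-c(x))$, where
$\tau(x)$ is monic of degree $2$ and $\deg c\le3$. So these schemes form a smooth
irreducible variety $\mathcal Z$ of dimension $6$. Translating $x$ and subtracting
from $y$ a polynomial of degree at most $1$ in $x$, we get the normal form
$$\mathcal I_Z=(\tau^2,v),\qquad\tau=x^2-\delta,\qquad
v=y-\tau m,\qquad m=m_0+m_1x .$$
The functions $\delta,m_0,m_1$ are part of a coordinate system on $\mathcal Z$,
and $Z$ is collinear exactly when $m=0$.

The curve $B$ is given by a polynomial $f\in H^0(\mathcal I_Z^3(10))$. Let $U$ be
the set of all pairs $(Z,f)$ for which the corresponding divisor of class $10H-3e$
on $\overline W$ avoids the singular points and has simple singularities. Let $X'$
be the normalization of $\overline W$ in the double plane $z^2=f$. Over $Z$ it is
covered by two charts:
\begin{align}
&v=\tau^2w,\qquad z=\tau^3z_1,\qquad z_1^2=f/\tau^6;\label{chart1}\\
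&v=\eta^2,\qquad z=(\text{unit})\cdot\eta^3,\qquad\eta\zeta=\tau(x).\label{chart2}
\end{align}
The second chart is needed only near the points $\eta=\zeta=0$, which lie over the
singular points of $\overline W$; there $f/v^3$ is a unit, and $\iota$ changes the
signs of $\eta$ and $\zeta$. These are the canonical base points. So $III_b$ is
the case $\delta=0$.

The charts vary flatly with $(Z,f)$. The canonical system of $X'$ is given by the
conics through the scheme $\tau=v=0$, and $2K_{X'}$ is the pull-back of $4H-e$.
Passing to canonical models, we get a family over $U$ whose members are exactly
the surfaces of type $III$. Since $|H|$ is intrinsic, isomorphism classes
correspond to $GL_3$-orbits. We have $X=X'$ unless $m=0$.

If $m=0$, then
\begin{equation}\label{collinear}
f=y\,\tau^4\,b(x)+y^2\tau^2f_2(x)+y^3f_3(x)+\dots+y^{10}f_{10},
\end{equation}
where $b=b_0+b_1x$, $\deg f_2\le4$, and $\deg f_j\le10-j$ for $j\geq3$. Here
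$b\ne0$, because $B$ is reduced.

\begin{lem}\label{U}
The set $U$ is irreducible of dimension $48$.
\end{lem}

\begin{proof}
The space $H^0(\mathcal I_Z^3(10))$ has dimension $42$ if $m\ne0$, by
(\ref{van1}), and $43$ if $m=0$, by (\ref{collinear}). So the noncollinear part of
$U$ is smooth and irreducible of dimension $48$, and the collinear part has
dimension $4+43=47$. The scheme defined by $\mathcal I_Z^3$ has length $24$. Thus
$U$ is locally defined by $24$ equations in $\mathcal Z\times\CC^{66}$, and all
its components have dimension at least $48$.
\end{proof}

\begin{df}\label{star}
A surface of type $III$ belongs to $III_b^*$ if $\delta=0$ and
$$\text{either}\quad m_0=0,\ m_1\ne0,\qquad\text{or}\quad m=0,\ b_0=0 .$$
\end{df}

In both cases $Z$ is supported at one point. In the first case its tangent line
meets $Z$ in length exactly $3$. In the second case the tangent line contains $Z$,
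and meets the residual curve of degree $9$ at that point only.

\begin{prop}\label{rIII}
If $X$ is of type $III$, then $r(X)=2$ for $X\in III_b^*$, and $r(X)=1$ otherwise.
\end{prop}

\begin{proof}
By Proposition \ref{smoothH} only anti-invariant sections matter. We first work on
$X'$. On a double cover of a smooth surface, the invariant K\"ahler differentials
are the pull-backs of the differentials of the base. So, away from $Z$, an
anti-invariant section of $\F_{X'}$ is
$$\theta=\alpha\otimes\frac{dx\wedge dy}{z},\qquad
\alpha\in H^0(\Omega^1_{\PP^2}(2))=\langle dx,\ dy,\ x\,dy-y\,dx\rangle .$$
Write $\alpha=A\,dx+A'\,dv$. In the chart (\ref{chart1}), $\theta$ is
$\alpha/\tau$ times a generator of $\omega_{X'}$, and $dv$ is divisible by $\tau$.
So $\theta$ is a section of $\F_{X'}$ there if and only if $A\in(\tau,v)$. In the
chart (\ref{chart2}), $\theta$ is $\alpha/\eta$ times a generator. This gives no
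further condition, since $\tau/\eta=\zeta$, $v/\eta=\eta$ and $dv/\eta=2\,d\eta$.

In the basis $1,x$ of $\CC[x]/(\tau)$, the map $\alpha\mapsto A$ modulo $(\tau,v)$
has matrix
\begin{equation}\label{matrix}
\begin{pmatrix}1&2m_1\delta&2m_0\delta\\0&2m_0&2m_1\delta\end{pmatrix}.
\end{equation}
Its kernel is $H^0(\F_{X'})^-$, and the same holds with coefficients in
$\CC[\varepsilon]/(\varepsilon^2)$. This proves the proposition when $m\ne0$.

Let $m=0$. Use homogeneous coordinates $(x_0:x_1:y)$, so that $\tau,b,f_j$ are
binary forms. The kernel of (\ref{matrix}) consists of the forms
$\alpha=c\,dy-y\,dc$, with $c$ linear in $x_0,x_1$. We have to decide which of them
lie in $\F_X$ at the point $P\in X$ to which the curve over $l$ is contracted.

The coordinate $w=y/\tau^2$ identifies a neighbourhood of $l$ in $\overline W$
with the total space of $\hol_{\PP^1}(-3)$. Contracting $l$ gives $\CC^2/\mu_3$,
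where $\CC^2$ maps to the plane by $(x_0,x_1)\mapsto(x_0:x_1:\tau^2)$. By
(\ref{collinear}), $(X,P)$ is the quotient of the smooth germ
$$z_1^2=b(x_0,x_1)+(\text{terms of degree}\ge4\text{ in }x_0,x_1)$$
by $\mu_3$, acting on $x_0,x_1,z_1$ with weights $(1,1,-1)$. If $u$ is a linear
form independent of $b$, then $u,z_1$ are local coordinates. So $P$ is of type
$A_2$.

Substituting $y=\tau^2$, we find that $\theta$ is a generator of $\omega_X$ times
$$\beta=\alpha/\tau=2c\,d\tau-\tau\,dc .$$
Write $dc\wedge d\tau=(j_1u+j_2b)\,du\wedge db$. Then
$$d\beta=3\,dc\wedge d\tau
=\big(6j_1uz_1+\text{terms of order}\ge3\big)\,du\wedge dz_1 .$$
By Lemma \ref{kahler}, $\theta\in H^0(\F_X)$ if and only if $j_1=0$. This is at
most one linear condition on $c$. It is vacuous exactly when both partial
derivatives of $\tau$ are multiples of $b$. This means that $\tau\in\CC b^2$, or
$\delta=b_0=0$.
\end{proof}

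\begin{prop}\label{typeIII}
The locus $III$ is irreducible, $III_a$ is dense in it, and $\HH$ has dimension
$39$ along it. If $X\in III\setminus III_b^*$, then $\Def(X)=\Def(X)^\iota$ is
smooth. The locus $III_b^*$ is irreducible, and for $X\in III_b^*$
$$\Def(X)=\{ta_1=ta_2=0\}\subset\CC^{40},$$
where $\Def(X)^\iota=\{t=0\}$ and $III_b^*=\{t=a_1=a_2=0\}$.
\end{prop}

\begin{proof}
By Lemma \ref{U}, $III$ is irreducible of dimension at least $48-9=39$, and
$III_a$ is dense in it. Outside $III_b^*$ we have $\dim T^1=39$, so there
$\Def(X)=\Def(X)^\iota=T^1$. Since $\HH$ is smooth, it has dimension $39$ along
all of $III$.

Let $X\in III_b^*$. Apply Lemma \ref{criterion} with $r=2$ and
$\D_0=\Def(X)^\iota$, and let $\Sigma_U$ be the inverse image of $\Sigma$ in a
neighbourhood of $(Z,f)$ in $U$. It is defined by two equations. It suffices to
show that $U$ is smooth at $(Z,f)$ and that these two equations have independent
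differentials there, for then they have independent differentials on $\D_0$.

\emph{First case: $m_1\neq0$.} Here $U$ is smooth over $\mathcal Z$. Along a
tangent vector to $\Sigma_U$ both sections of $\F_X$ extend, by Lemma
\ref{criterion}(b). So the second row of (\ref{matrix}) vanishes to first order,
that is, $dm_0=d\delta=0$. These are two independent conditions, as required.

\emph{Second case: $m=0$.} Here $\delta=b_0=0$ and $b_1\ne0$. Consider
$$\Lambda(f)=\Res\frac{f(x,\tau m)\,dx}{\tau^6},$$
where $\Res$ is the sum of the residues at the roots of $\tau$. This is a nowhere
vanishing functional on the rank $24$ bundle over $\mathcal Z$ with fibres
$\hol/\mathcal I_Z^3$. Complete it to a local frame of the dual bundle. For $m=0$
the functional $\Lambda$ kills all polynomials of degree at most $10$, on which
the whole frame has rank $66-43=23$. So near our point the other $23$ functionals
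are independent, and define a vector bundle $\mathcal V$ of rank $43$. Over $m=0$
its fibres are the spaces (\ref{collinear}), and $U$ is locally the hypersurface
$\Lambda=0$ of $\mathcal V$.

For every $f$ of degree at most $10$,
$$\Lambda(f)=\Res\frac{f_y(x,0)\,m\,dx}{\tau^5}+O(|m|^2).$$
For $f$ as in (\ref{collinear}) the first term is
$\Res(bm\,dx/\tau)=m_0b_1+m_1b_0$. Therefore, on $\mathcal V$,
$$\Lambda=m_0\beta_1+m_1\beta_0,\qquad\text{with }\beta_i|_{m=0}=b_i .$$
Since $\beta_1$ is a unit, $U$ is the smooth hypersurface
$m_0=-m_1\beta_0/\beta_1$, and $\delta,m_1,\beta_0$ are part of a coordinate
system on it. By Definition \ref{star} and Proposition \ref{rIII}, the support of
$\Sigma_U$ is the submanifold $\delta=\beta_0=0$. This holds both where $m_1\ne0$
and where $m_1=0$.

Thus $\Sigma_U$ is a complete intersection of codimension $2$, and has no embedded
components. By the first case it is reduced where $m_1\ne0$. So it is reduced,
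hence smooth of codimension $2$, as required.

This also shows that the pairs with $m_1\ne0$ are dense among those which give
$III_b^*$. For them $Z$ is projectively equivalent to the scheme $y-x^3=x^4=0$,
and $f$ varies in an open subset of a vector space. Hence $III_b^*$ is
irreducible. It is nonempty by Bertini's theorem, since $B\equiv H-3K_W$ is base
point free for this $Z$.
\end{proof}

\section{Surfaces of type $IV$ and $V$}

For a genus $2$ fibration, the anti-invariant part of the deformation theory
depends only on the bundle $E$.

\begin{lem}\label{genus2}
Let $R$ be $\CC$ or $\CC[\varepsilon]/(\varepsilon^2)$. Let
$\varphi:X'\ra\PP^1_R$ be a relative canonical model as in case (B), or a first
order deformation of one, locally of the form (\ref{26}). Put
$E=\varphi_*\omega_{X'/R}$. Then
$$H^i(\F_{X'})^-\cong H^i(\PP^1_R,E(-2))\qquad\text{for all }i.$$
\end{lem}

\begin{proof}
Let $C$ be any fibre, reduced or not. By the Euler sequence, the dual of its
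cotangent complex $\mathbb L_C$ is represented by
$$\hol_C\ra\hol_C(1)^2\oplus\hol_C(2)\oplus\hol_C(3)\ra\hol_C(2)\oplus\hol_C(6),$$
where $\hol_C(1)\cong\omega_C$. Applying $H^1$ leaves only the map
$H^1(\hol_C)\ra H^1(\hol_C(1))^2$, which is an isomorphism by Serre duality. Let
$A_3\subset H^0(\hol_C(3))$ be spanned by the monomials in $x_0,x_1,y$. Applying
$H^0$ and taking the anti-invariant part leaves only
$$A_3\,\partial/\partial z\ra zA_3,\qquad a\,\partial/\partial z\mapsto2za,$$
which is also an isomorphism. By duality,
$R\Gamma(\mathbb L_C\otimes\omega_C)^-=0$.

By base change, $R\varphi_*(\mathbb L_\varphi\otimes\omega_{X'/R})^-=0$. The
triangle $\varphi^*\Omega^1_{\PP^1}\ra\Omega^1_{X'/R}\ra\mathbb L_\varphi$ now
gives
$$(R\varphi_*\F_{X'})^-\cong(R\varphi_*\omega_{X'/R})^-\otimes\hol(-2)=E(-2),$$
since $\varphi_*\omega$ is anti-invariant and $R^1\varphi_*\omega$ is invariant.
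\end{proof}

\begin{prop}\label{typeIV}
The loci $IV$ and $IV_b$ are irreducible, and $\HH$ has dimension $38$ along $IV$.
If $X\in IV_a$, then $\Def(X)=\Def(X)^\iota$ is smooth. If $X\in IV_b$, then
$\Def(X)=\{ta=0\}\subset\CC^{39}$, where $\Def(X)^\iota=\{t=0\}$ and
$IV_b=\{t=a=0\}$. Moreover
$$IV_{a_2}\subset\overline{IV_{a_1}},\qquad IV_{b_2}\subset\overline{IV_{b_1}},
\qquad IV_{b_i}\subset\overline{IV_{a_i}}\quad(i=1,2).$$
\end{prop}

\begin{proof}
Here $X=X'$. By Proposition \ref{smoothH} and Lemma \ref{genus2}, both $r(X)$ and
$\dim(T^1)^-$ equal $0$ in type $IV_a$ and $1$ in type $IV_b$. So
$\dim(T^1)^+=38$, and the assertion on $IV_a$ follows.

By Lemma \ref{ruled} and the Leray spectral sequence,
$H^1(\mathcal A_6(-16))=0$. So $w$ extends along every deformation of
$(E,\tau,\xi)$. Under such a deformation the surface stays of type $IV$, since
$\omega_{X'}$ stays ample. For fixed $E$, the pairs $(\tau,\xi)$ vary in an open
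subset of a vector bundle over $|\hol_{\PP^1}(2)|$. Hence the triples
$(\tau,\xi,w)$ of type $IV$ form an irreducible variety, in which those with
$\tau$ reduced are dense. These are the surfaces with two base points.

Let $X\in IV_b$. Deform $E=\hol\oplus\hol(2)$ to $\hol(1)^2$ along a nonzero class
in $\Ext^1(\hol(2),\hol)$. Keep $\tau$ fixed, and extend $\xi$ and $w$. This shows
that $IV_{b_i}\subset\overline{IV_{a_i}}$. The section of $E(-2)$ does not extend
to first order in this deformation. By Lemma \ref{genus2}, neither does the
section of $\F_X$. So Lemma \ref{criterion}(c) applies to $\D_0=\Def(X)^\iota$.

To identify $\Sigma$, note that nearby surfaces in $\D_0$ are of type $IV$. Indeed
$\HH$ has dimension $39$ along $III$, and also along $V$ by the first part of the
next proof, which does not use the present proposition. Hence $\Sigma=IV_b$.
\end{proof}

\begin{prop}\label{typeV}
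If $X$ is of type $V$, then $\Def(X)=\Def(X)^\iota$ is smooth of dimension $39$.
The smoothing parameter $s_1$ of $P_\Delta$ is a coordinate on it. The surfaces
with $s_1=0$ are of type $V$, and the others are of type $III$. If $X\in V_2$,
there is a second coordinate $s_2$ which vanishes exactly on the surfaces with one
base point.
\end{prop}

\begin{proof}
By Lemma \ref{genus2} and Proposition \ref{smoothH}, we have
$r(X)\le h^0(\F_{X'})=1$ and $\chi(\F_{X'})^-=0$. Hence $\chi(\F_{X'})^+=-38$. The
map $\rho:X'\ra X$ resolves $P_\Delta$, and $\iota$ fixes the exceptional curve
pointwise. So $\iota$ acts as $-1$ on the Zariski tangent space at $P_\Delta$ and
on the fibre of $\omega_X$, and trivially on $T^1_{P_\Delta}$.

The sheaves $\rho_*\F_{X'}/\F_X$ and $R^1\rho_*\F_{X'}$ have length one. The first
is dual to $T^1_{P_\Delta}$, and so is invariant. The second is generated by the
class of the exceptional curve tensored with a generator of $\omega_X$, and so is
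anti-invariant. Therefore $\dim(T^1)^+=-\chi(\F_X)^+=39$. As $\dim T^1\le39$, the
first assertion follows from Proposition \ref{smoothH}.

Suppose that $X\in V_2$. By Lemma \ref{ruled}, $\Delta$ meets each fibre of $W$ in
a component of multiplicity one which is not contracted in $X'/\iota$. So the
conic $Q_2=0$ over the support of $\tau$ is not a double line. By (\ref{basept}),
the base point $P$ is a node, and $\iota$ acts trivially on $T^1_P$. The curves of
$W$ over $P$ form a connected set of $(-2)$-curves which are orthogonal to $B$ and
include $N_1,N_2$. Hence they are disjoint from $B$, and $Y$ is smooth over $P$.

Apply Lemma \ref{nodes} to $P_\Delta$, together with $P$ if $X\in V_2$. Reflexive
$1$-forms on a node are regular on a resolution, so
$H^0(\F')^+\subset H^0(\F_Y)^+=0$. The cokernel in that lemma is invariant, hence
zero. Thus $s_1$, and the smoothing parameter $s_2$ of $P$ if $X\in V_2$, are part
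of a coordinate system. The fixed points near $P$ are base points. There is one,
which is singular, if $s_2=0$, and there are two otherwise.

Finally, consider the $(-1)$-eigenspace of the Zariski tangent space at a fixed
point of a surface in $\HH$. By the local models (\ref{26})--(\ref{chart2}) and
the description of the $A_2$ point in Proposition \ref{rIII}, it has dimension at
most $2$, except at the point $P_\Delta$ of a surface of type $V$, where it has
dimension $3$. By semicontinuity, a nearby surface is of type $V$ exactly when the
node $P_\Delta$ persists. The other nearby surfaces are of type $III$, since
$\dim(T^1)^+=38$ in type $IV$.
\end{proof}

\section{The components and their incidences}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{typeI}, \ref{typeII}, \ref{typeIII}, \ref{typeIV} and
\ref{typeV} give all the Kuranishi spaces. Thus $\M$ is reduced, and its singular
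locus is smooth of dimension $37$, with connected components $IV_b$, $II^*$ and
$III_b^*$.

The closed substack $\HH$ is smooth, of dimension $38$ along $IV$ and $39$ along
$III\cup V$. So these two sets are closed. They are irreducible, since
$V\subset\overline{III}$, and each contains an open subset of $\M$. They are
therefore smooth irreducible components $\M_{IV}$ and $\M_{III}$. The remaining
components are $\M_I=\overline I$ and $\M_{II}=\overline{II}$.

Exactly two smooth branches pass through each singular point, and we have to name
them. Along $II^*$ they are $\M_{II}$ and $\M_I$, by Proposition \ref{typeII}.

Along $IV_b$ the branch $\D_0$ is $\M_{IV}$. The irreducible component of $\M$
containing the other branch is locally constant along $IV_b$, hence constant. By
(F1) it is $\M_I$.

Along $III_b^*$ the branch $\D_0$ is $\M_{III}$, and the component containing the
other branch is again constant. By (F3), some surface of type $III_b$ lies in
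$\M_{II}$. It is a singular point of $\M$, so it belongs to $III_b^*$. Hence the
other component is $\M_{II}$.

Distinct components meet only at singular points of $\M$. This determines $\M_I$
and $\M_{II}$ and all the intersections. Each component consists of a single
smooth branch at each of its points, so it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{incidence}]
The closures of $I_a$, $II$, $III_a$, $IV_{a_1}$ are the four components. The loci
$IV_b$ and $V$ are closed: the first by Theorem \ref{main}, the second by the
characterization at the end of the proof of Proposition \ref{typeV}. The locus of
surfaces with one base point is closed in $\HH$, because two smooth isolated fixed
points persist under equivariant deformation. These facts give upper bounds for
the closures of $III_b$, $V_1$, $V_2$, $IV_{a_2}$, $IV_{b_1}$, $IV_{b_2}$.
Propositions \ref{typeIV} and \ref{typeV} show that the bounds are attained.

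Let finally $X\in\overline{I_b}$. The canonical involution of a nearby surface of
type $I_b$ is induced by some $j\in\Aut(X)$, which acts as a scalar on $H^0(K_X)$
and nontrivially on $H^0(2K_X)$. So $\phi$ factors through $j$, and $X$ is not of
type $I_a$ or $II$. By Proposition \ref{quotient}, $X\notin\HH$. Hence $X\in I_b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conn}]
The stack $\M$ is connected by Theorem \ref{main}. By simultaneous resolution of
rational double points, the minimal models are then all deformation equivalent.

The class $K_S$ is ample exactly when $X$ is smooth. This open set misses
$\M_{II}$, since all surfaces of type $II$ or $III_b$ are singular. In view of the
chain of Theorem \ref{main}, it suffices to find smooth surfaces in $III$ and in
$IV_b$.

For $III$ take $\delta\ne0$ and $m\ne0$. For $IV_b$ take $(\tau,\xi)$ general, so
that $\tau$ is reduced and $Q_2$ has rank $2$ at both its points. In both cases
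$X/\iota$ is smooth outside the images of the two base points, which are smooth
points of $X$. Since $-K_W$ is nef, $|B|$ is base point free by Harbourne's
theorem. A general $B$ is therefore smooth and disjoint from $N$, and it gives a
smooth $X$.
\end{proof}

\end{document}
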